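\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Canonically Fibered Surfaces of Relative Genus 5]{Canonically Fibered Surfaces of Relative Genus 5 Have Geometric Genus at Most 30}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a canonically fibered surface of relative genus $5$ has $p_g\le 30$, so that Xiao's conjecture holds as soon as $p_g\ge 31$. The earlier bounds were $50$ for non-hyperelliptic fibers and $52$ for hyperelliptic fibers. The proof rests on residue identities for the functions on the generic fiber whose poles lie on the fixed part of the canonical system.
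\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Following \cite{Chen,BCG}, we call a rational map $f:X\dashrightarrow C$ a \emph{canonically fibered surface} if
\begin{enumerate}
\item[C1.] $X$ is a smooth complex projective surface and $C$ is a smooth projective curve,
\item[C2.] $X$ has general type and the fibers of $f$ are connected, and
\item[C3.] the moving part of $|K_X|$ is pulled back from a base point free series of positive dimension on $C$.
\end{enumerate}
After a birational change of $X$ we can arrange that
\begin{enumerate}
\item[C4.] $f$ is a morphism, and
\item[C5.] $f$ is relatively minimal. We then write $K_X=f^*D+N$, where $N$ is the fixed part of $|K_X|$, and put $d=\deg D$.
\end{enumerate}

Beauville \cite{Bea} showed that the fibers have genus at most $5$ when $p_g(X)\ge 20$. Xiao \cite[Problem 6]{Xiao88} expected more.

\begin{Conjecture}[Xiao]
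The fibers of a canonically fibered surface with sufficiently large $p_g$ have genus at most $4$.
\end{Conjecture}

The problem is therefore to bound $p_g(X)$ under the hypothesis
\begin{enumerate}
\item[C6.] the general fiber of $f$ has genus $5$.
\end{enumerate}
Sun \cite{Sun} obtained $p_g(X)\le 52$ for hyperelliptic fibers. For non-hyperelliptic fibers, Benammar Ammar, Chen and Grieve \cite[Theorem 1.2]{BCG} obtained $p_g(X)\le 50$, repairing and sharpening \cite{Chen}. Both results include $g(C)=0$. We improve both bounds.

\begin{Theorem}\label{main}
If $f:X\to C$ satisfies C1--C6, then $g(C)=0$ and $p_g(X)\le 30$.
\end{Theorem}

With Beauville's theorem this gives the following.

\begin{Corollary}
If the canonical map of a complex surface of general type with $p_g\ge 31$ is composed with a pencil, then the general member of the pencil has geometric genus at most $4$.
\end{Corollary}

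The proof in \cite{BCG} starts from the fact that $N$ meets a general fiber in a single point, which \cite[Theorem 2.3]{Chen} gives for $p_g\ge 85$ or $g(C)=1$. In our range the Miyaoka--Yau inequality also allows two points, with multiplicities $(7,1)$, $(6,2)$, $(5,3)$ or $(4,4)$. These cases take up most of the paper.

As in \cite{Sun,BCG}, we use a function with poles along $N$ to produce a second line subbundle of large degree in $f_*\omega_X$. We find it from Laurent expansions, without constructing a projective model of the fibers. The filtration by weighted pole order that we use comes from the theory of abelian differentials \cite{YZ,CY}. The main difficulty is that this filtration can jump at special fibers, even smooth ones; compare the ``varying'' strata of \cite{CM}. We construct functions that are unaffected by the jumps. For the types $(7,1)$ and $(6,2)$ we also construct invariants that vanish to high order at every jump. The results of \cite{Sun,Chen,BCG} are not used in the proof.

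\begin{Remark}
We do not determine the optimal bound, and we do not expect $30$ to be attained. The optimal bound is at least $3$, by a standard product-quotient construction. Let $F\subset\PP^4$ be a general intersection of three diagonal quadrics, and let $G\cong(\mathbb Z/2)^4$ be the group of even sign changes. Take a $G$-cover $F'\to\PP^1$ with eight branch points such that, for each $i=2,\dots,5$, two of the local monodromies change the signs of $x_1$ and $x_i$. Then $(F\times F')/G\to\PP^1$ satisfies C1--C6 and has $p_g=3$.
\end{Remark}

\section{Outline of the Proof of Theorem \ref{main}}

\subsection{Upper bounds for $-\Gamma_i^2$}

Assume C1--C6. Put $b=g(C)$, $K_f=K_X-f^*K_C$, $L=\OO_C(D-K_C)$ and $\ell=\deg L$, so that $K_f=f^*L+N$. By Xiao \cite{Xiao85}, $b\le 1$ and $f_*\omega_X=\OO_C(D)\oplus M$ with $h^0(M)=0$. Hence
\begin{equation}\label{slope}
\text{every line subbundle of $f_*\OO_X(K_f)/L$ has degree at most $1$.}
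\end{equation}
Also $\chi(\OO_X)\le\ell$, and $p_g(X)=\ell-1$ when $b=0$. We must show that $b=0$ and $\ell\le 31$.

Let $S$ be a smooth projective surface with $p_g(S)>0$. We use two forms of the Miyaoka--Yau inequality (\cite{Miy}, \cite[Theorem 0.1]{Lan}). The first is
\begin{equation}\label{logMY}
(K_S+\Delta)^2\le 3e(S\setminus\Delta)
\end{equation}
for a simple normal crossing divisor $\Delta$. The second is $K_{S'}^2\le 3e_{\rm orb}(S')$ for a contraction $S\to S'$ to a surface with quotient singularities, where a point with local group $G$ counts $1/|G|$ in $e_{\rm orb}$. Apply the second to a disjoint union of $ADE$ configurations of $(-2)$-curves and of at least one smooth rational curve $\Gamma_i$ with $\Gamma_i^2\le-2$. With Noether's formula, and after dropping the positive terms $-1/\Gamma_i^2$, it gives
\begin{equation}\label{orbMY}
4K_S^2+\sum(2-\Gamma_i^2)+\nu<36\chi(\OO_S),\qquad \nu=3\sum\Big(r+1-\frac1{|G|}\Big).
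\end{equation}
The last sum runs over the $ADE$ configurations, and $r$ is the number of curves in each.

Write $N=\sum m_i\Gamma_i+V$, with $V$ vertical and $\Gamma_i$ irreducible of degree $n_i>0$ over $C$. Put $\Gamma=\sum\Gamma_i$ and $n=\sum n_i$. From now on, $\nu$ refers to the configurations formed by all vertical $(-2)$-curves disjoint from $\Gamma$. Note that $\nu=0$ or $\nu\ge 9/2$.

\begin{Proposition}\label{reduction}
If $b=1$, then $n=1$ and $33K_f\Gamma\le4\ell$. If $b=0$ and $\ell\ge32$, then $n\le2$ and every $\Gamma_i$ is a section.
\end{Proposition}

\begin{proof}
Blowing up a singular point of $\Gamma$ and taking the strict transform lowers the number $3e(X)+3(K_X+\Gamma)\Gamma-(K_X+\Gamma)^2$. So this number is nonnegative by \eqref{logMY}. Since $K_f^2=8\ell+K_fN$, we get
\begin{equation}\label{MY1}
\sum(4m_i+1)K_f\Gamma_i+4K_fV-2(K_f+\Gamma)\Gamma\le4\ell+(128-2n)(1-b).
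\end{equation}
By Hurwitz, $r_i=(K_f+\Gamma_i)\Gamma_i\ge0$. Moreover
\begin{equation}\label{adj}
(m_i+1)K_f\Gamma_i=n_i\ell+m_ir_i+\sum_{j\ne i}m_j\Gamma_i\Gamma_j+V\Gamma_i .
\end{equation}
As $\frac{4m_i+1}{m_i+1}\ge\frac52$, the left side of \eqref{MY1} is at least $\ell\sum n_i\frac{4m_i+1}{m_i+1}$. This proves the claim for $b=1$. For $n\ge3$ the last sum is at least $60/7$, whence $\ell\le26$.

It remains to exclude $N=4\Gamma+V$ with $\Gamma$ an irreducible bisection, $b=0$ and $\ell\ge32$. Here \eqref{MY1} and \eqref{adj} give $14\ell+58r_1\le620$, with $r_1=2p_a(\Gamma)+2$. So $\Gamma$ is smooth and rational. Put $v=V\Gamma$. Then $5K_f\Gamma=2\ell+8+v$, and \eqref{orbMY} reads
\[
14\ell+17v+20K_fV+5\nu<504 .
\]
Hence $(\ell,v)$ is $(32,3)$ or $(33,1)$.

In the first case $K_fV=\nu=0$. Every component $B$ of $V$ is then a $(-2)$-curve meeting $\Gamma$, and $VB=-4B\Gamma$ shows that it has multiplicity at least $2B\Gamma$. This forces $V=3B$ and $B\Gamma=1$, contradicting $VB=-4$.

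In the second case $K_fV\le1$, and $V$ has a component $B$ of multiplicity one with $B\Gamma=1$. From $K_fB-4=VB\ge B^2\ge-2-K_fB$ we see that $B$ is a smooth rational $(-3)$-curve. Then $K_X^2=293$ and $e(X)\le103$, and \eqref{logMY} for $\Delta=\Gamma+B$ gives $303\le300$.
\end{proof}

For the rest of the paper, the horizontal part of $N$ is $8\Gamma_1$ or $m_1\Gamma_1+m_2\Gamma_2$, with $m_1\ge m_2$ and the $\Gamma_i$ sections. We call $(8)$ or $(m_1,m_2)$ the \emph{type} of $f$. Put $v_i=V\Gamma_i$ and $k=\Gamma_1\Gamma_2$, with $v_2=k=0$ in type $(8)$. Let $\widehat X\to X$ be the sequence of $k$ blowups separating the sections, and let $-\psi_i$ be the self-intersection of $\Gamma_i$ on $\widehat X$. By \eqref{adj},
\begin{equation}\label{psi}
(m_i+1)\psi_i=\ell+9k+v_i .
\end{equation}
If $b=0$ and $\ell\ge32$, then \eqref{orbMY} on $\widehat X$ becomes
\begin{equation}\label{MY}
\boxed{\ \sum(4m_i+1)\psi_i+4K_fV+\nu<4(\ell+9k)+128-2n.\ }
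\end{equation}

\subsection{The vertical part of $N$}

For $o\in C$, let $V_o$, $\nu_o$, $v_i(o)$ and $k(o)$ be the contributions of the fiber $X_o$. Thus $v_i(o)$ is the multiplicity in $V$ of the component $B_i\subset X_o$ that meets $\Gamma_i$. Put
\[
v(o)=\max\big(v_1(o),v_2(o)\big),\qquad v^*(o)=\max\big(K_fV_o,\ \min(v_1(o),v_2(o))\big).
\]
We call $o$ \emph{special} if $v(o)>v^*(o)$. In that case we write $B=B_i$ and $m=m_i$ for the index $i$ with $v_i(o)=v(o)$. Then $B$ is a $(-2)$-curve meeting only one of the sections. Let $\Theta$ be the largest connected curve formed by $B$ and by $(-2)$-curves of $X_o$ disjoint from $\Gamma$. Let $c_o$ be the diagonal entry at $B$ of the inverse of the Cartan matrix of $\Theta$.

\begin{Lemma}\label{vertical}
\begin{enumerate}
\item We have $m_i\le K_fB_i+v_i(o)(K_fB_i+2)$.
\item If $o$ is special, then $m/2\le v(o)\le mc_o+v^*(o)$.
\item If $o$ is special, then $c_o=\frac12$ or $\nu_o\ge12c_o-\frac72$. If $\nu_o$ is less than $\frac92$, $8$ or $9$, then $c_o$ is at most $\frac12$, $\frac23$ or $\frac34$, respectively. If $\nu_o<11$ and $c_o>\frac34$, then $\Theta$ is of type $A_3$ with $B$ in the middle.
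\item In type $(7,1)$ we have $v_2(o)\le v_1(o)$ for every $o$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (1) follows from $K_fB_i\ge m_i+v_i(o)B_i^2$ and adjunction. It gives the first inequality in (2). Let $Z$ be the part of $V_o-v^*(o)X_o$ supported on $\Theta$. The other components that meet $\Theta$ have multiplicity at most $v^*(o)$ in $V$. Hence $ZB\ge-m$, and $ZE\ge0$ for the remaining curves $E\subset\Theta$. The inverse Cartan matrix has positive entries, so the second inequality follows.

For (3), note that $B$ has multiplicity one in $X_o$, and hence in the fundamental cycle of $\Theta$. If $B$ is the $a$-th curve of $A_{a+a'-1}$, then $c_o=aa'/(a+a')$ and $\nu_o\ge3(a+a'-1/a-1/a')$. If $\Theta$ is of type $D_r$ or $E_r$, then $c_o\le r/4$ and $\nu_o\ge3r-\frac34$. These formulas give (3).

For (4), suppose that $v_2(o)>v_1(o)$, and let $Z$ be the positive part of $V_o-(v_2(o)-1)X_o$. Then $Z\Gamma_1=0$, $Z\Gamma_2=1$ and $Z^2<0$. Since $0\le K_fZ=1+VZ\le1+Z^2$, we get $K_fZ=0$ and $Z^2=-1$. But $K_fZ+Z^2$ is even.
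\end{proof}

\subsection{Lower bounds for $-\Gamma_1^2$}

Let $j$ be the number of special points, and put $v^+=\sum_o\max(v_2(o)-v_1(o),0)\le v_2$. In type $(6,2)$ we call a special point \emph{good} if $v_2(o)=0$ and one of the following holds:
\begin{itemize}
\item $v_1(o)\le4$ and $K_fV_o\le1$;
\item $K_fV_o=0$, and $\Theta$ is of type $A_3$ with $B$ in the middle.
\end{itemize}
In this type, let $j'$ be the number of special points with $v_1(o)>v_2(o)$, the good ones being counted twice. The next theorem is the heart of the paper.

\begin{Theorem}\label{lower}
According to the type of $f$, the following holds.
\begin{itemize}
\item Type $(8)$: $\ell\le4\psi_1+1$ or $\ell\le5\psi_1+1-j$.
\item Type $(5,3)$: $\ell\le3\psi_1+1+v^+$.
\item Type $(4,4)$: $\ell\le4\psi_1+1+v^+-j$.
\item Type $(7,1)$: either $\ell\le3\psi_1+1$, or else $\ell\le6\psi_1+1-j$ and, if $k>0$, also $\ell\le\frac{11}2\psi_1+1-2k$.
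\item Type $(6,2)$: $\ell\le4\psi_1+1+v^+$, or $\ell\le5\psi_1+1$, or else $k=0$ and $\ell\le6\psi_1+1-j'$.
\end{itemize}
\end{Theorem}

\subsection{Theorem \ref{lower} implies Theorem \ref{main}}

If $b=1$, then $33\psi_1\le4\ell\le20\psi_1+4$. This is impossible, as $\psi_1>0$ by \eqref{psi}. So $b=0$. We suppose that $\ell\ge32$ and reach a contradiction in each type, using \eqref{psi}, \eqref{MY} and Lemma \ref{vertical} throughout.

\subsubsection*{Type $(8)$}
If $\ell\le4\psi_1+1$, then $17\psi_1<130$ and $\ell\le29$. So $\ell\le5\psi_1+1-j$. Put $\delta_o=v_1(o)-1$ if $o$ is special and $\delta_o=v_1(o)$ otherwise. Put $\eta_o=4v_1(o)+4K_fV_o+\nu_o$. Then
\[
\sum\delta_o\ge4\psi_1-1,\qquad\sum\eta_o<126+3\psi_1 .
\]
If $o$ is not special, then $\eta_o\ge8v_1(o)$. If $o$ is special, then $\eta_o\ge8v_1(o)-16$ when $c_o=\frac12$, and $\eta_o\ge\frac{11}2v_1(o)-\frac72$ otherwise. So $\eta_o\ge\frac{11}2\delta_o+2$ whenever $v_1(o)>0$, except at special points with $v_1(o)=4$. At those points $\delta_o=3$ and $\eta_o\ge16$.

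In particular $\eta_o\ge\frac{16}3\delta_o$ always, which gives $\psi_1\le7$. Hence $\psi_1=7$, $j\le4$ and $\sum\delta_o\ge27$. There are at most four exceptional points, and so there is another point with $v_1(o)>0$. Thus $\sum\eta_o\ge\frac{11}2\cdot27-4\cdot\frac12+2>147$, a contradiction.

\subsubsection*{Type $(5,3)$}
Here $\psi_1\ge6$ and $\frac{33}2\psi_1+\frac{13}4v_2<124$. So $\ell\le3\psi_1+1+v_2\le26$.

\subsubsection*{Type $(4,4)$}
We may assume $\psi_1\ge\psi_2\ge7$. From $17(\psi_1+\psi_2)<20\psi_2+124$ we get $\psi_1\le8$, and hence $k=0$.

If $\psi_1=\psi_2=8$, then $\ell\ge38$ and $v_2\le2$, whereas Theorem \ref{lower} gives $\ell\le35$.

If $\psi_1=\psi_2=7$, then $v_1=v_2=35-\ell$ and $\ell\le29+v^+-j$. So $\ell=32$, $j=0$ and $v^+=3$. No point has both $v_1(o)>0$ and $v_2(o)>0$. Hence $K_fV\ge6$, which contradicts \eqref{MY}.

If $(\psi_1,\psi_2)=(8,7)$, then $\ell=35-v_2$, $v_1=v_2+5$, $4v_2+4K_fV+\nu<9$ and $j\le2v_2-2$. For $v_2=1$ we get $j=0$ and $6\le v_2+K_fV\le2$. For $v_2=2$ we get $K_fV=\nu=0$ and $7\le2j+v_2\le6$.

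\subsubsection*{Type $(7,1)$}
Put $\eta_o=\frac32v_1(o)+\frac52v_2(o)+4K_fV_o+\nu_o$. Then $17\psi_1+\sum\eta_o<124$. So the second alternative of Theorem \ref{lower} holds, and $\psi_1\in\{6,7\}$.

Suppose that $k=0$. Then $v_1-j\ge2\psi_1-1\ge11$. If $o$ is not special, then $\eta_o\ge4v_1(o)$. If $o$ is special, then $v_1(o)\ge4$ and $\nu_o\ge12c_o-6$, so
\[
\eta_o\ge\big(\tfrac32+\tfrac{12}7\big)v_1(o)-6\ge2(v_1(o)-1).
\]
Thus $\sum\eta_o\ge22$, which is too large.

Suppose that $k>0$, so that $\ell\le\frac{11}2\psi_1+1-2k$. If $\psi_1=7$, then $\sum\eta_o<5$, and Lemma \ref{vertical}(1) forces $v_1=0$. Then $\ell=56-9k\le39-2k$ gives $\ell\le29$. If $\psi_1=6$, then $k=1$, $\ell=32$, $v_1=7$, $v_2$ is odd and
\[
\tfrac52v_2+4K_fV+\nu<\tfrac{23}2 .
\]
So $v_2+K_fV\le3$, and there is exactly one special point $o$. Therefore $7\le7c_o+K_fV+v_2$. If $v_2=3$, then $K_fV=\nu=0$ and the right side is $\frac{13}2$. If $v_2=1$, then $c_o\le\frac34,\frac23,\frac12$ for $K_fV=0,1,2$, and the right side is again less than $7$.

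\subsubsection*{Type $(6,2)$}
Here $18\psi_1+v_1+3v_2+4K_fV+\nu<124$, so $\psi_1\in\{5,6\}$. The first alternative of Theorem \ref{lower} would force $\psi_1=5$, $v_2=11$, $v_1=0$ and $\ell=32$, contradicting \eqref{psi}. The second gives $\ell\le31$. So the third holds, and
\[
k=0,\quad\psi_1=6,\quad\ell=42-v_1,\quad j'\le v_1-5,\quad v_1\equiv v_2\pmod 3 .
\]
The possibilities are
\[
\begin{array}{c|ccccccc}
(v_1,v_2)&(5,2)&(6,3)&(8,2)&(10,1)&(6,0)&(7,1)&(9,0)\\ \hline
4K_fV+\nu<&5&1&2&3&10&6&7
\end{array}
\]
In the first column $j'=0$, so $5\le K_fV+v_2\le3$.

In the next three columns $K_fV=\nu=0$, so each $V_o$ is supported on $(-2)$-curves among $B_1,B_2$. Let $v_1(o)>0$. If $B_1=B_2$, then $v_2(o)=4$, which is too large. If $B_1$ and $B_2$ are distinct components of $V_o$ that meet, then $VB_1=-6$ and $VB_2=-2$ give $3v_1(o)=14$. So $v_1(o)=3$ and $v_2(o)\le1$. Hence $3\mid v_1$ and $j'\ge v_1/3$, which fails in all three columns.

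In the fifth column there is exactly one special point $o$, and $6\le6c_o+K_fV$. This forces $c_o>\frac34$ and $K_fV=0$. So $o$ is good and $j'=2>v_1-5$.

In the last two columns $K_fV\le1$. By Lemma \ref{vertical}(1), every point with $v_1(o)>0$ has $v_1(o)\ge3$ and is special. By (2) and (3), $v_1(o)\le5$ in the sixth column and $v_1(o)\le4$ in the seventh. So $v_1$ splits as $3+4$ or as $3+3+3$. Each of these points is good unless $v_2(o)>0$. Hence $j'\ge3$ or $j'=6$, respectively, and again $j'>v_1-5$.

This proves Theorem \ref{main}, granting Theorem \ref{lower}.

\section{Functions with Poles along the Fixed Part}

\subsection{Flat coordinates}

Let $Y$ be the generic fiber of $f$, a curve over $\KK=\CC(C)$. A rational section of $L$ is a differential $\omega$ on $Y$ with divisor $m_1p+m_2q$, where $p$ and $q$ are given by $\Gamma_1$ and $\Gamma_2$. In type $(8)$, everything concerning $q$ is to be omitted. Choose formal coordinates $z$ at $p$ and $w$ at $q$ such that
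\[
\omega=z^{m_1}dz,\qquad\omega=-w^{m_2}dw,
\]
and put $t=1/z$, $u=1/w$. After scaling $\omega$, the coordinate $z$ is defined over $\KK$, and $w$ over a finite extension. We write $[t^i]h$ and $[u^i]h$ for the Laurent coefficients of a function $h$ at $p$ and $q$. The residue theorem says that
\begin{equation}\label{res}
[t^{m_1+1}]h=[u^{m_2+1}]h\qquad\text{for all $h$ regular on $Y\setminus\{p,q\}$.}
\end{equation}

Let $H=H^0(Y,m_1p+m_2q)$, so that $H\omega=H^0(K_Y)$. The polar parts of the elements of $H$ form a $4$-dimensional subspace
\[
\Lambda\subset W=\langle t,\dots,t^{m_1},u,\dots,u^{m_2}\rangle .
\]
We often describe elements of $H$ by their polar parts. By \eqref{res}, $\Lambda$ is maximal isotropic for the nondegenerate form
\[
(h,h')=[t^{m_1+1}]hh'-[u^{m_2+1}]hh'
\]
on $W$. We give $t^i$ the \emph{weight} $i/(m_1+1)$ and $u^i$ the weight $i/(m_2+1)$. The \emph{leading part} of an element of $W$ is the sum of its terms of highest weight.

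\subsection{Discs and norms}

Fix $o\in C$, a local parameter $\pi$ and a $\pi$-adic absolute value. Let $\omega_o$ be a generator of $L$ at $o$. We view $Y$ as an analytic curve over the completed algebraic closure of $\CC((\pi))$. See \cite{BPR} for the dictionary between models, discs and annuli.

A \emph{disc at $p$} is an open disc in $Y$, with radius in the value group, that contains $p$ but not $q$. On such a disc $\omega$ has no other zero. As the residue characteristic is zero, $z$ maps the disc isomorphically onto some $\{|z|<r\}$. We then set $|t|=1/r$. The disc has \emph{level} $s$ if $r^{m_1+1}=|\pi|^s\,|\omega/\omega_o|$, so larger discs have lower level. The same definitions apply at $q$. A disc at $p$ and a disc at $q$ are disjoint, because $Y$ has positive genus.

The points of $Y$ specializing to $\Gamma_i$ on $\widehat X_o$ form the \emph{residue disc}. Its level is $9k(o)+v_i(o)$. For the residue disc at $p$ we have $|t|=|\pi|^{-r_o}$, where $r_o$ is the order at $o$ of $dz$ as a section of the conormal bundle of $\Gamma_1\subset\widehat X$. Hence
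\begin{equation}\label{sumr}
\sum_o r_o=\psi_1 .
\end{equation}

Given a disc at $p$ and a disc at $q$, we let $\|h\|$ be the largest absolute value of a term of the polar part of $h\in H$.

\begin{Lemma}\label{cauchy}
If $h\in H$ has zero constant term at $p$ or at $q$, then $|h|\le\|h\|$ outside the two discs. Moreover all terms of both Laurent expansions of $h$ have absolute value at most $\|h\|$.
\end{Lemma}

\begin{proof}
Scale $h$ so that the maximum of $|h|$ outside the discs is $1$. By Cauchy's estimates, all Laurent terms have absolute value at most $1$. Take a semistable model in which the discs are residue discs. If $\|h\|<1$, the reduction of $h$ is a nonzero regular function on the special fiber with a zero. This is impossible on a connected reduced complete curve.
\end{proof}

We call $\phi\in H$ \emph{tame of order $a$} if $[t^a]\phi=1$ and $\|\phi\|=|t|^a$ for every $o$, every extension of the absolute value, and every pair of discs of equal level. By averaging over Galois conjugates, we can take a tame function to be defined over $\KK$.

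\subsection{From local bounds to degrees}

Let $h\in H$ be defined over $\KK$. We call $h$ \emph{integral at $o$} if $(h-\lambda)\omega_o$ is a regular section of $K_f$ along $X_o$ for some $\lambda\in\CC((\pi))$.

\begin{Lemma}\label{degree}
Let $\phi\in H$ be nonconstant and defined over $\KK$. Suppose that $\pi^{ar_o+n_o}\phi$ is integral at $o$ for all $o$, where the $n_o$ are integers, almost all zero. Then $\ell\le a\psi_1+1+\sum n_o$.
\end{Lemma}

\begin{proof}
The class of $\phi$ is a nonzero rational section of $(f_*\OO_X(K_f)/L)\otimes L^{-1}$ with poles of order at most $ar_o+n_o$. Now use \eqref{slope} and \eqref{sumr}.
\end{proof}

For a component $E$ of $X_o$, put $|h|_E=|\pi|^{\operatorname{ord}_Eh/\operatorname{ord}_E\pi}$. If $E$ does not meet $\Gamma$, the vertical part of $\operatorname{div}(h)$ has nonpositive degree on $E$. This gives a maximum principle:
\begin{enumerate}
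\item[(M)] on a proper subcurve $Z\subset X_o$, the largest value of $|h|_E$ is taken on a component that meets $\Gamma$ or the rest of $X_o$.
\end{enumerate}

\begin{Lemma}\label{gain}
Let $h\in H$ be defined over $\KK$, and suppose that $\|h\|\le1$ for the discs of level $9k(o)+v(o)$.
\begin{enumerate}
\item The function $\pi^{-2k(o)}h$ is integral at $o$.
\item Suppose that $o$ is special with $m\ge4$, and that $h$ is a multiple of a tame function of order $a>(m_1+1)/2$. Then $\pi^{-1}h$ is integral at $o$.
\end{enumerate}
\end{Lemma}

\begin{proof}
After subtracting a constant we have $|h|\le1$ outside the discs. This proves (1) when $k(o)=0$.

Let $k(o)>0$. The points specializing to $\Gamma_1\cap X_o$ on $X$ form a disc $\{|\zeta|<1\}$ centered at $p$. Expand $h=\sum a_i\zeta^{-i}$ on $|\pi|^{k(o)}<|\zeta|<1$ and subtract $a_0$. Then $|a_i|\le|\pi|^{ik(o)}$ for $i>0$. The proof of Lemma \ref{cauchy} shows that $\max_{i>0}|a_i|$ bounds $|h|$ outside this disc. Suppose that $a_1$ alone attains this maximum. Then the reduction of $h/a_1$ has a simple pole at a point where that of $\omega$ has a zero of order $8$. So the residues of $h^9\omega$ at $p$ and $q$ have nonzero sum, which is absurd. Hence the maximum is at most $|\pi|^{2k(o)}$, and (1) follows.

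For (2), let $Z$ be the union of the components of $X_o$ other than $B$. Since $B\subset V$, it is enough to find $\lambda$ with $|h-\lambda|\le|\pi|$ along $Z$. As $B(X_o-B)=2$, there are two cases.

\emph{Case A: $B$ meets $Z$ in one point.} Blow up this point at most twice, until $B$ meets the rest of the fiber transversely, on a single component. Its multiplicity $e$ is at most $4$. If $B$ meets a multiple component of $X_o$, no blowup is needed and $e=2$. The points specializing to $B$ now form a disc of level $v(o)-(m+1)/e$. So both discs can be enlarged to level $v(o)-1$. Tameness then gives
\[
|h-\lambda|\le|\pi|^{a/(m_1+1)}<|\pi|^{1/2}
\]
along $Z$, where $\lambda$ is the constant term at $p$. The components that occur in (M) have multiplicity at most $2$ in $X_o$. Hence $|h-\lambda|\le|\pi|$ along $Z$.

\emph{Case B: $B$ meets $Z$ in two points.} These are nodes of $X_o$. Let the other branches have multiplicities $v(o)-\kappa_1$ and $v(o)-\kappa_2$ in $V$, so that $\kappa_1+\kappa_2=m$. Starting from the $i$-th node, follow the chain, possibly empty, of $(-2)$-curves disjoint from $\Gamma$. The multiplicity in $V$ drops by $\kappa_i$ at each step. We arrive at a component whose multiplicity in $V$ is at most $v^*(o)$. Hence $\kappa_i>0$.

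In a suitable coordinate, $\pi^{-v(o)}\omega_o$ restricts on $B$ to a nonzero multiple of
\[
\theta^{-\kappa_1-1}(\theta-1)^{-\kappa_2-1}d\theta .
\]
Its residues are nonzero. So $\omega$ has nonzero periods on the vanishing cycles of the two nodes, and $Z$ is connected. The disc at the other section is smaller than its residue disc, so the restriction of $h$ to $Z_{\rm red}$ has no pole. It is therefore a constant $\lambda$. The components that occur in (M) are reduced, so $|h-\lambda|\le|\pi|$ along $Z$.
\end{proof}

\begin{Corollary}\label{tame}
If there is a tame function of order $a$, then $\ell\le a\psi_1+1+v^+$. If moreover $a>(m_1+1)/2$ and the type is $(8)$, $(4,4)$ or $(7,1)$, then $\ell\le a\psi_1+1+v^+-j$.
\end{Corollary}

\begin{proof}
Apply Lemma \ref{gain} to $h=\pi^{ar_o+v(o)-v_1(o)}\phi$, and then Lemma \ref{degree}. In type $(7,1)$, Lemma \ref{vertical}(4) shows that $m=7$ at special points.
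\end{proof}

Note that $v^+=0$ in types $(8)$ and $(7,1)$.

\subsection{Reductions of $\Lambda$}

Scaling $\omega$ rescales $z$ and $w$, and all the constructions below are homogeneous for the weights. In local computations we therefore normalize $|t|=1$. For discs of equal level we then have $|u|=1$, and $\Lambda$ has a reduction $\bar\Lambda$, which is a maximal isotropic subspace over $\CC$. By Lemma \ref{cauchy} the full Laurent expansions can be reduced too, and \eqref{res} holds for their products. We use three facts.
\begin{enumerate}
\item[(R1)] No element of $\Lambda$ or $\bar\Lambda$ has leading part $t^i$ with $i\mid m_1+1$, or $u^i$ with $i\mid m_2+1$. Indeed, a power of it would violate \eqref{res}.
\item[(R2)] If a product of such expansions has its polar part in $W$, then this polar part lies in $\Lambda$, respectively $\bar\Lambda$. Indeed, it is orthogonal to that space.
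\item[(R3)] If $W'$ is a maximal isotropic subspace spanned by monomials, then $\dim(\Lambda\cap W')$ and $\dim(\bar\Lambda\cap W')$ have the same parity. This is the linear algebra behind Mumford's theorem on theta characteristics \cite{Mum}.
\end{enumerate}

\begin{Lemma}\label{symmetry}
In type $(8)$, if some $\bar\Lambda$ has an element with leading part $t^2$, then $\Lambda=\langle t^2,t^4,t^6,t^8\rangle$. In type $(4,4)$, if some $\bar\Lambda$ meets $\langle t,u\rangle$ nontrivially, then $\Lambda=\langle t^i+u^i:1\le i\le4\rangle$ for a suitable choice of $w$.
\end{Lemma}

\begin{proof}
Let $x\in H$ lift the given element. In type $(8)$, put $h^-=h(z)-h(-z)$. Suppose that $h\in H$ and $h^-\ne0$. Scale $h^-$ so that its largest coefficient is a unit. Let $t^i$ be the leading term of its reduction, so that $i\le7$ is odd, and put $r=(9-i)/2$. For $h=x$, the series
\[
(x^{r+1})^-=x^-\sum_{e=0}^r x(z)^ex(-z)^{r-e}
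\]
has a nonzero coefficient of $t^9$, contrary to \eqref{res}. So $x^-=0$. For any $h$, the series $(hx^r)^-=h^-x^r$ now gives the same contradiction. Thus all elements of $H$ are even.

In type $(4,4)$, \eqref{res} for $x^5$ allows us to choose $w$ and $x$ so that $\bar x=t+u$. Repeat the argument with $r=5-i$, and with $h^-$ the difference of the two expansions of $h$ written in one variable.
\end{proof}

\begin{Lemma}\label{collision}
Let $k(o)>0$, and let $E\cong\PP^1$ be the component of $\widehat X_o$ meeting both sections. Let $\infty$ be its point of intersection with the rest of the fiber, and let $\sigma$ be a formal coordinate there in which the reduction $\bar\omega$ of $\omega$ is a multiple of $\sigma^{-10}d\sigma$. For the residue discs, $\bar\Lambda$ consists of the polar parts of those functions on $E$, with poles bounded by the zeros of $\bar\omega$, whose class modulo $\sigma^9$ lies in a fixed one of the spaces
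\[
U_1=\langle\sigma^5,\sigma^6,\sigma^7,\sigma^8\rangle,\quad
U_2=\langle\sigma^4,\sigma^6,\sigma^7,\sigma^8\rangle,\quad
U_3=\langle\sigma^2,\sigma^4,\sigma^6,\sigma^8\rangle .
\]
\end{Lemma}

\begin{proof}
Functions on $E$ with these poles and vanishing at $\infty$ are determined by their polar parts, and also by their classes modulo $\sigma^9$. So $\bar\Lambda$ corresponds to a $4$-dimensional space $U\subset\langle\sigma,\dots,\sigma^8\rangle$. By \eqref{res} and the residue theorem on $E$, every product of these functions has zero coefficient of $\sigma^9$. Hence $U$ is maximal isotropic for the pairing $[\sigma^9]hh'$, and no element vanishes to order exactly $1$ or $3$. If the order $2$ occurs, the argument of Lemma \ref{symmetry}, applied to the lowest odd terms, gives $U=U_3$. Otherwise $U$ lies in $\langle\sigma^4,\dots,\sigma^8\rangle$ and contains the orthogonal complement $\langle\sigma^6,\sigma^7,\sigma^8\rangle$. So $U$ is $U_1$ or $U_2$.
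\end{proof}

\section{Proof of Theorem \ref{lower}}

We write $O(Q)$ for a quantity of absolute value at most $|Q|$.

\subsection{Types $(8)$ and $(5,3)$}

In type $(8)$, exactly one of $i$ and $9-i$ is a pole order in $\Lambda$. By (R1) and (R2), the set of orders is $\{5,6,7,8\}$, $\{4,6,7,8\}$ or $\{2,4,6,8\}$. The same holds for every $\bar\Lambda$, whose least order is at most that of $\Lambda$. By (R3) and Lemma \ref{symmetry}, the two sets agree. So the monic element of least order $a\le5$ is tame, and Corollary \ref{tame} applies.

In type $(5,3)$, the space $\Lambda$ meets $\langle t,t^2,t^3,u,u^2\rangle$ nontrivially. By (R1), a nonzero element of the intersection involves $t^3$, and so does each of its reductions. So there is a tame function of order $3$, and Corollary \ref{tame} applies.

\subsection{Type $(4,4)$}

By Corollary \ref{tame} we need a tame function of order $4$. In the situation of Lemma \ref{symmetry} we take $t^4+u^4$. So assume that neither $\Lambda$ nor any $\bar\Lambda$ meets $\langle t,u\rangle$. The terms in $t$ and $u$ can then be ignored in computing norms. Put $\Lambda_2=\Lambda\cap\langle t,u,t^2,u^2\rangle$.

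If $\dim\Lambda_2=2$, there is an element congruent to $t^2$ modulo $\langle t,u\rangle$. It is tame. If we take it with zero constant term at $p$, its square is tame as well.

If $\Lambda_2=0$, isotropy shows that $\Lambda$ contains elements
\begin{gather*}
x=t^3+\alpha u^2+\beta_1t+\beta_1'u,\qquad y=u^3+\alpha t^2+\beta_2t+\beta_2'u,\\
\phi\equiv t^4-\beta_1t^2+\beta_2u^2\pmod{\langle t,u\rangle}.
\end{gather*}
We have $\|x\|=\|y\|=\max(1,|\alpha|)$. If $|\alpha|\le1$, then $|\beta_i|\le1$. If $|\alpha|>1$, apply \eqref{res} to $xy^2$ and $y^3$. Each monomial that uses the term $t^3$ of $x$ or the term $u^3$ of $y$ is $O(\alpha^2)$. The remaining ones sum to $\alpha^2\beta_1$ and $3\alpha^2\beta_2$, respectively. So again $|\beta_i|\le1$, and $\phi$ is tame.

Finally let $\Lambda_2=\langle x\rangle$. By \eqref{res} for $x^3$ and by isotropy, the $2$-dimensional space $\Lambda\cap\langle t,u\rangle^\perp$ has a basis
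\[
x=a_1t^2+a_2u^2+\beta(a_2^2t+a_1^2u),\qquad y=a_2t^3+a_1u^3+y_1t+y_2u .
\]
Let $x_0$ be the constant term of $x$ at $p$ minus that at $q$. Then \eqref{res} for $x^2y$ says that there is a unique $\gamma$ with
\[
a_2\gamma=a_1^3\beta^2-y_1,\qquad a_1^2\gamma=a_2^4\beta^2-a_2y_2+2a_1x_0 .
\]
The element $t^4+a_2\beta u^3+\gamma t^2+a_1^2\beta^2u^2$ lies in $\langle x,y\rangle^\perp=\Lambda+\langle t,u\rangle$. Let $\phi$ be its component in $\Lambda$. It is unchanged when $x$ and $y$ are multiplied by a common scalar. So for given discs we may assume $\max(|a_1|,|a_2|)=1$. Then $\|x\|=\|y\|=1$, and $\beta$, $y_1$, $y_2$, $x_0$ and $\gamma$ are all $O(1)$. Hence $\phi$ is tame.

\subsection{Type $(7,1)$}

An element of $\Lambda$ with leading part $t^3$ is tame by (R1), and gives $\ell\le3\psi_1+1$. Assume that there is none. For a suitable sign of $w$, the space $\Lambda$ has a basis
\begin{align*}
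\phi_4&=t^4+u+\alpha_1t^3+\alpha_2t^2+\alpha_3t,&
\phi_5&=t^5-\alpha_1t^4-\tfrac12\alpha_1^2t^3+\cdots,\\
\phi_6&=t^6-\alpha_2t^4+\gamma t^3+\cdots,&
\phi_7&=t^7-\alpha_3t^4+\cdots,
\end{align*}
where the dots stand for lower powers of $t$. These functions are defined over $\KK$. Put
\[
I=\gamma+4\alpha_3+2\alpha_1\alpha_2\in\KK .
\]

\begin{Lemma}\label{71}
The function $\phi_6$ is tame. For discs of equal level, put $Q=\max(1,|\alpha_1|)$. Then $\|\phi_4\|=Q$ and $|I|\le Q^{-2}$.
\end{Lemma}

\begin{proof}
By (R1) the terms in $t$ and $t^2$ can be ignored in computing norms. So $\|\phi_4\|=Q$. If $Q=1$, then also $\|\phi_5\|=1$. The relation $(\phi_5,\phi_6)=0$ then gives $|\gamma|\le1$, and the claims follow.

Let $Q>1$ and $\eps=1/\alpha_1$. Consider
\[
x=\eps\phi_4=\eps(t^4+u)+t^3+\cdots,\qquad y=-2\eps\phi_5-\phi_4=-2\eps t^5+t^4-u+\cdots,
\]
taken with zero constant terms at $q$. Put $x_i=[t^i]x$ and $y_i=[t^i]y$. As $y_3=0$, both functions have norm $1$, and all their coefficients are $O(1)$. By \eqref{res}, the coefficient of $t^8$ vanishes in $x^3$, $x^2y$, $xy^2$ and $y^3$, and it is $O(\eps)$ in $x^4$. In this order, these conditions give
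\begin{align*}
x_2&=-2\eps x_1-\eps^2x_0-\eps x_2^2,\\
y_2&=-2x_1+2\eps(x_0-y_1)+\eps^2(4x_{-1}-y_0)-x_2^2+2\eps x_2(2x_1-y_2),\\
2y_1&=-x_0-2x_2y_2+\eps(4x_{-1}+2y_0+4x_1y_2-y_2^2)+O(\eps^2),\\
y_0&=-y_2^2+O(\eps),\qquad 2x_{-1}=-3x_1^2+O(\eps).
\end{align*}
Substitution gives $2y_1=-x_0-34\eps x_1^2+O(\eps^2)$ and
\begin{align*}
\alpha_2=x_2/\eps&=-2x_1-\eps x_0-4\eps^2x_1^2+O(\eps^3),\\
y_2&=-2x_1+3\eps x_0+12\eps^2x_1^2+O(\eps^3).
\end{align*}
Now $(\phi_6,y)=0$ says that $2\eps\gamma=y_2-\alpha_2$, and $\alpha_3=x_1/\eps$. Therefore
\[
\gamma=2x_0+8\eps x_1^2+O(\eps^2),\qquad4\alpha_3+2\alpha_1\alpha_2=-2x_0-8\eps x_1^2+O(\eps^2).
\]
So $\alpha_2$ and $\gamma$ are $O(1)$, and $I=O(\eps^2)$.
\end{proof}

\begin{Lemma}\label{71collision}
If $k>0$, then $I\ne0$.
\end{Lemma}

\begin{proof}
We compute the reduction of $I$ at a point with $k(o)>0$, using Lemma \ref{collision}. Choose the coordinate $\theta$ on $E$ so that $\bar\omega$ is a multiple of $(\theta-9)\theta^{-10}d\theta$. Then $\Gamma_1$ meets $E$ at the pole of $\theta$. With $\tau=\theta/72$, we may take
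\[
t=\theta(1-8/\theta)^{-1/8},\qquad\sigma=\tau(1-9\tau)^{-1/9}.
\]
Lagrange inversion gives
\[
\theta^i=t^i-it^{i-1}+\tfrac12i(i-10)t^{i-2}-\tfrac16i(i-11)(i-19)t^{i-3}+\cdots .
\]
Modulo $\tau^8$ we have $\sigma^6\equiv\tau^6+6\tau^7$ and
\begin{align*}
\sigma^4&\equiv\tau^4+4\tau^5+26\tau^6+\tfrac{572}3\tau^7,\\
\sigma^2&\equiv\tau^2+2\tau^3+11\tau^4+\tfrac{220}3\tau^5+\tfrac{1595}3\tau^6+\tfrac{12122}3\tau^7 .
\end{align*}
So the elements of $\bar\Lambda$ with no term in $u$ are spanned by
\begin{align*}
U_1:&\quad\theta^5,\quad\theta^6,\quad\theta^7;\\
U_2:&\quad\theta^5+18\theta^4,\quad\theta^6,\quad\theta^7;\\
U_3:&\quad\theta^5+\tfrac{432}{11}\theta^4+\cdots,\quad\theta^6-\tfrac{648}{13}\theta^5-\tfrac{11664}{13}\theta^4,\quad\theta^7+12\theta^6 .
\end{align*}
In each case $\bar\Lambda$ has the same leading parts as $\Lambda$. Hence the $\phi_i$ reduce to the corresponding basis of $\bar\Lambda$, and we find
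\[
\begin{array}{c|ccccc}
&\bar\alpha_1&\bar\alpha_2&\bar\alpha_3&\bar\gamma&\bar I\\ \hline
U_1&5&42&805/2&-140&1890\\
U_2&-13&-66&-1085/2&-572&-1026\\
U_3&-377/11&-1254&7285/2&-28652&71874
\end{array}
\]
In all three cases $\bar I\neq0$.
\end{proof}

Corollary \ref{tame} for $\phi_6$ gives $\ell\le6\psi_1+1-j$. Now let $k>0$. At each $o$, take the residue disc at $p$ and the disc at $q$ of the same level. The latter exists by Lemma \ref{vertical}(4). Write $Q=|\pi|^{-T_o}$, where $T_o$ is an integer. Undoing the normalization $|t|=1$, Lemma \ref{71} says that $\operatorname{ord}_oI\ge2T_o-3r_o$. Since $I\ne0$, summing over $o$ gives $\sum T_o\le\frac32\psi_1$. By Lemma \ref{gain}(1), we can apply Lemma \ref{degree} to $\phi_4$ with $a=4$ and $n_o=T_o-2k(o)$. This yields $\ell\le\frac{11}2\psi_1+1-2k$.

\subsection{Type $(6,2)$}

Put $W'=\langle t,t^2,t^3,u\rangle$. By (R1), the only possible leading parts in $\Lambda\cap W'$ or $\bar\Lambda\cap W'$ are $t^2$ and $t^3$. They do not both occur, by (R2) and isotropy. So if $\Lambda\cap W'=0$, then $\bar\Lambda\cap W'=0$ by (R3), and the element of $\Lambda$ congruent to $t^4$ modulo $W'$ is tame. An element of $\Lambda$ with leading part $t^2$ is tame by (R1). In both cases $\ell\le4\psi_1+1+v^+$.

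In the remaining case the leading parts of $\Lambda$ are $t^3$, $u^2$, $t^5$ and $t^6$. By isotropy there is a basis
\begin{align*}
x&=t^3+At^2+\beta t+\alpha u,& y&=u^2+\alpha t^4+\mu t^2+\rho t,\\
y'&=t^5-At^4-\gamma t+\mu u,& \phi&=t^6-\beta t^4+\gamma t^2+\rho u .
\end{align*}
We take these functions with zero constant terms at $q$, and put
\[
x_i=[t^i]x,\qquad x'=[u^{-1}]x,\qquad J=3\mu+2\alpha\beta .
\]
The functions $x$, $\phi$ and the element $J^3$ are defined over $\KK$. Applying \eqref{res} to $x^3$ and then to $x^2y'$ gives
\begin{equation}\label{62id}
\alpha^3=3A^2+3\beta,\qquad\alpha^2J=9\beta^2+6x_{-1}-3\gamma .
\end{equation}

\begin{Lemma}\label{62}
Suppose that the two discs have equal level, or that the disc at $q$ is maximal and has the higher level. Put $Q=\max(1,|A|)$. Then $\|x\|=Q$, $\|\phi\|=1$ and $|J|\le Q^{-4/3}$.
\end{Lemma}

\begin{proof}
We have $|t|=1$ and $R:=|u|\ge1$. We claim that the terms in $t$ and $u$ can be ignored in the norm of $h\in\{x,y,y',\phi\}$. For $R=1$ this is (R1). Let $R>1$, and suppose that no other term attains $\|h\|$. If the term in $t$ attains it, then $|[t^7]h^7|=\|h\|^7$ while $|[u^3]h^7|\le\|h\|^7R^{-3}$, contrary to \eqref{res}. So only the term in $u$ attains it, and $h$ has a simple pole at $q$.

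Subtract from $h$ its constant term at $p$. The two discs have different boundary points, since their levels differ. On the component given by the boundary of the disc at $p$, the reduction of $h$ has no pole and has a zero. So $|h|<\|h\|$ there. For $r$ slightly less than $\|h\|$, the component of $\{|h|>r\}$ containing $q$ therefore misses $p$, and $h$ maps it with degree one onto a disc. This contradicts maximality and proves the claim.

It follows that
\begin{gather*}
\|x\|=\|y'\|=Q,\\
\|y\|=\max(R^2,|\alpha|,|\mu|),\qquad\|\phi\|=\max(1,|\beta|,|\gamma|).
\end{gather*}
If $Q=1$, then $\alpha,\beta,\gamma,\mu$ are $O(1)$, being coefficients of $x$ and $y'$, and we are done.

Let $Q>1$. By \eqref{62id}, $|\alpha|=Q^{2/3}$. As $|\alpha|R\le Q$, we get $R\le Q^{1/3}$. By Lemma \ref{cauchy}, $|x_i|\le Q$ and $|x'|\le QR\le Q^{4/3}$. We now apply \eqref{res} to five products in turn.
\begin{itemize}
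\item For $x^4$ it gives $4A^3\beta+O(Q^3)=0$. So $|\beta|\le1$.
\item For $x^5$ it gives $5A^4x_{-1}+O(Q^4)=5\alpha^4x'$. So $|x_{-1}|\le1$.
\item For $x^2y$ it gives $\rho+2A\mu+2\alpha(x_0+A\beta)=0$. Since $|\rho|\le\|y\|=\max(|\alpha|,|\mu|)$, we get $|\mu|\le|\alpha|$ and $\|y\|=Q^{2/3}$.
\item In $x^3$, the coefficients of $t^3,t^5,t^7,t^8,t^9$ are now $O(Q^2)$, and that of $t^6$ has absolute value $Q^3$. For $x^3y$ we thus get $\rho\,[t^6]x^3+O(Q^{8/3})=3\alpha^2x'$. So $|\rho|\le Q^{-1/3}$.
\item For $x^2\phi$ it gives $2A\gamma+O(Q)=\alpha^2\rho$. So $|\gamma|\le1$.
\end{itemize}
Hence $\|\phi\|=1$, and \eqref{62id} gives $|J|\le|\alpha|^{-2}=Q^{-4/3}$.
\end{proof}

In particular $\phi$ is tame. At each $o$, take the residue disc at $p$ and the largest disc at $q$ whose level is not lower. Lemma \ref{62} applies to this pair.

For this pair, a function $h\in H$ defined over $\KK$ with $\|h\|\le1$ is integral at $o$. Indeed, after subtracting a constant, $|h|\le1$ outside the discs. The disc at $q$ may contain the generic points of some components of $X_o$. On that disc $h\omega_o=dG$ for a power series $G$ with $|G|\le1$, so $h\omega_o$ is regular along those components too.

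Suppose that $J\ne0$, and write $Q=|\pi|^{-T_o}$. Then $\operatorname{ord}_oJ^3\ge4T_o-8r_o$, so $\sum T_o\le2\psi_1$. Lemma \ref{degree} for $x$ gives $\ell\le5\psi_1+1$.

For $J=0$, the following lemma gives the last alternative of Theorem \ref{lower}, by Lemmas \ref{degree} and \ref{gain}(2) applied to $\phi$.

\begin{Lemma}
If $J=0$, then $k=0$, and $\pi^{6r_o-2}\phi$ is integral at every good point $o$.
\end{Lemma}

\begin{proof}
Suppose that $k(o)>0$. In Lemma \ref{collision} we may take $\bar\omega=\zeta^6(1-12\zeta)^2d\zeta$, so that $z=\zeta-3\zeta^2-11\zeta^3+\cdots$. At $\zeta=0$ we have
\begin{align*}
h_1&=\zeta^{-3}(1-12\zeta)^{-1}=t^3+3t^2+39t+\cdots,\\
h_2&=\zeta^{-4}(1-12\zeta)^{-2}=t^4+12t^3+190t^2+\cdots .
\end{align*}
Both functions belong to $U_2$; for $h_1$ this holds because $h_1^2\bar\omega$ has no residue. Moreover $U_2\cap W'=\langle h_1\rangle$. The spaces $U_1$ and $U_3$ meet $U_2$ in dimension $3$, so they meet $W'$ in even dimension. By (R3), $\bar\Lambda$ is given by $U_2$. Hence $\bar x=h_1$ and $\bar y=\bar\alpha(h_2-12h_1)$, with $\bar\alpha\ne0$. Then $\bar\beta=39$, $\bar\mu=154\bar\alpha$ and $\bar J=540\bar\alpha\ne0$. So $k=0$.

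Now let $o$ be good, and normalize $|t|=1$. We continue the proof of Lemma \ref{gain}(2) with $h=\phi$. Recall that $v(o)\ge3$ and $v_2(o)=0$.

In Case A the level of both discs can be lowered by $\min(3,7/e)$. This gives $|\phi|\le|\pi|^{3/2}$ along $Z$, and $|\phi|\le|\pi|^2$ if $B$ meets a multiple component. By (M), $|\phi|\le|\pi|^2$ along $Z$ in either event, as required.

In Case B the reductions of our functions vanish on $Z$, because their constant terms at $q$ are zero. By the definition of a good point there are two possibilities.

\emph{First, $\{\kappa_1,\kappa_2\}=\{2,4\}$ and $v(o)=4$.} The neighbor $E$ of $B$ with multiplicity $2$ in $V$ is a $(-2)$-curve disjoint from $\Gamma$. By \eqref{res}, the form $\bar\phi^4\bar\omega$ on $B$ has no residue at $\Gamma_1$. It is regular at $B\cap E$. So it has no residue at the other node, and $\bar\phi$ has a multiple zero there. Let $Z'$ be $Z$ with $E$ removed. It is still connected.

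\emph{Second, $\kappa_1=\kappa_2=3$.} Choose the coordinate $\theta$ on $B$ so that $\bar\omega=-d\theta/P^4$ with $P=\theta^2-c$. Then $\theta=t+\frac49cz+\cdots$ is odd in $z$, and
\[
\theta P=t^3+\tfrac13ct+\cdots,\qquad P^2=t^4-\tfrac29ct^2+\cdots .
\]
We claim that $\xi=t^3+\bar\beta t+\bar x_{-1}z$ is congruent to $\theta P$ modulo $z^3$. If $Q=1$, then $\bar x=(\theta+\bar A)P$ on $B$, and we take odd parts. If $Q>1$, then $x/A$ reduces to $P$. Divide the identities \eqref{res} for $x^4$ and $x^5$ by $A^3$ and $A^4$, and reduce. Here $R=1$, so $|\alpha^4x'|<Q^4$, and we obtain
\[
[t^7]P^3\xi=[t^7]P^4\xi=0 .
\]
These equations determine $\bar\beta$ and $\bar x_{-1}$, and $\theta P$ satisfies them. This proves the claim.

It follows that $c=3\bar\beta$, and that $P^3=(\theta P)^2-cP^2$ has polar part
\[
t^6-\bar\beta t^4+(3\bar\beta^2+2\bar x_{-1})t^2 .
\]
By \eqref{62id} and $J=0$, this is the polar part of $\bar\phi$ at $p$. So $\bar\phi=P^3$ on $B$, with multiple zeros at both nodes. Since $P$ is even, \eqref{res} for $\phi^3$ gives $\bar\rho=0$. Put $Z'=Z$.

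In both situations $|\phi/\pi|\le1$ along $Z$, by the proof of Lemma \ref{gain}(2). The multiple zeros show that the restriction of $\phi/\pi$ to $Z'_{\rm red}$ has no pole at the points of $B\cap Z'$. It has none at $\Gamma_2$ either, since for the residue disc at $q$ the term $\rho u$ has absolute value $|\rho|\,|\pi|^{v(o)/3}<|\pi|$. So this restriction is a constant $\lambda$, and (M) gives $|\phi-\lambda\pi|\le|\pi|^2$ along $Z'$. The components of $X_o$ outside $Z'$ have multiplicity at least $2$ in $V$. Hence $\pi^{-2}\phi$ is integral at $o$.
\end{proof}

This completes the proof of Theorem \ref{lower}, and with it that of Theorem \ref{main}.

\end{document}
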